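\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Constraints on Large Extra Dimensions that Survive Late Entropy Production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cosmological limits on the fundamental scale $M_f$ of large extra dimensions can be evaded by diluting the Kaluza-Klein (KK) gravitons. Dilution also acts on baryons. We derive a lower bound on the number of KK gravitons per baryon which holds for any amount of entropy production and needs no model of the expansion. Suppose the baryon asymmetry existed at $T=130$ GeV with at most one baryon per photon, and the equation of state was never afterwards stiffer than radiation. Nucleosynthesis then requires $M_f>2900$, 650, 230, 110 and 65 TeV for $n=2,\dots,6$ extra dimensions. These limits exceed all laboratory and astrophysical ones, and weaker versions hold for any equation of state. Starting instead at $T_{QCD}=170$ MeV, the same formula raises Fairbairn's $n=2$ limit from $10^3$ TeV to about $10^5$ TeV in standard cosmology. At least 790 TeV of this survives late dilution.
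\end{abstract}

\section{Introduction}

If gravity propagates in $n$ flat extra dimensions of radius $R$ while the standard model lives on a brane, the fundamental scale $M_f$ can lie far below the Planck scale \cite{add}. We follow the convention of \cite{fairbairn},
\begin{equation}
R^nM_f^{n+2}=\frac{1}{4\pi G}=2\bar M^2,\qquad \bar M=2.435\times10^{18}\ {\rm GeV}.
\label{conv}
\end{equation}
A hot plasma on the brane radiates long-lived KK gravitons. Fairbairn \cite{fairbairn} computed their production by nucleon bremsstrahlung below 170 MeV. From the age of the universe he obtained $M_f>1000$, 59 and 9.0 TeV for $n=2,3,4$. He also pointed out that non-standard evolution between that epoch and nucleosynthesis (BBN) might remove these limits.

Annihilation is a larger source than bremsstrahlung, and graviton decays are a more sensitive probe than the relic density \cite{benakli,hall,hannestad,griffiths}. Recent work has used BBN \cite{gross} and, for $n=1$, gamma rays \cite{langhoff}. All of these calculations fix the expansion history. They assume radiation domination, in some cases preceded by the decay of an inflaton. A later episode of entropy production, such as thermal inflation \cite{lyth}, resets the abundance, and the final reheating temperature may be as low as 0.4 MeV \cite{akita}. The limits that do not depend on this history have come from colliders \cite{atlas} and stars \cite{raffelt,hardy}. For $n\ge4$ they are of order 10 TeV or less.

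It is an old observation that entropy production dilutes baryons together with unwanted relics. For large extra dimensions, Benakli and Davidson \cite{benakli} noted that the allowed reheating temperatures are too low for sphalerons unless $M_f$ is large. Allahverdi et al.\ \cite{allahverdi} showed that inflaton decay would dilute an electroweak asymmetry too severely. To our knowledge no limit on $M_f$ has been derived that covers all intervening histories.

Here we derive one. The baryon asymmetry limits the total dilution. Combined with an energy condition, it also limits the expansion rate at each temperature, and hence gives a minimum time for which the plasma must have radiated. The production rate and the observational limits on decaying relics are taken from the literature. The new result is inequality (\ref{master}) and the constraints that follow from it.

\section{Gauge Boson Fusion}

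A spin-2 mode of mass $m$ has the two-photon width \cite{hlz}
\begin{equation}
\Gamma_{\gamma\gamma}=\frac{m^3}{80\pi\bar M^2}=\frac{(m/{\rm GeV})^3}{9.81\times10^{14}\ {\rm s}}.
\end{equation}
In units of $\Gamma_{\gamma\gamma}$, the width is 8 into gluons, $1/2$ into each light charged lepton, $1/4$ into each neutrino and $3/2$ into each light quark.

We count only production by fusion of massless gauge bosons. They carry no chemical potential, so a large baryon or lepton asymmetry cannot block them. Every other channel adds to the rate. Let $N_g$ be the number of gauge bosons used: $N_g=9$ at the electroweak epoch and $N_g=1$ at the QCD epoch. The production rate of one mode per unit volume is
\begin{equation}
\gamma_m(T)=5N_g\Gamma_{\gamma\gamma}\int\frac{d^3p}{(2\pi)^3}\frac mE\,\langle b(E_1)b(E_2)\rangle .
\end{equation}
Here $b$ is the Bose distribution, $E_1+E_2=E$, and the average is over the direction of the pair in the graviton rest frame. Since $b(E_1)b(E_2)\ge e^{-E/T}$,
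\begin{equation}
\gamma_m(T)\ge\frac{5N_g}{2\pi^2}\,\Gamma_{\gamma\gamma}\,m^2\,T\,K_1(m/T).
\label{rate}
\end{equation}
Replacing $N_g$ by $11/4$ gives the photon, electron and neutrino rate of \cite{hall,hannestad}. We work at leading order in the gauge couplings. At the electroweak epoch the omitted quark channel would roughly double the rate, which outweighs the $O(\alpha_s)$ corrections.

On a torus with $mR\gg1$, the number of modes in an interval $dm$ is
\begin{equation}
dN=S_nR^nm^{n-1}dm,\qquad S_n=\frac{2\pi^{n/2}}{\Gamma(n/2)} .
\label{modes}
\end{equation}
We assume that the modes decay to standard model particles. Decays within the tower are closed on a flat torus, and have been found to be slow in two-derivative models that violate KK number \cite{langhoff,lee}. Two mass ranges will be needed.

For $0.2\ {\rm TeV}<m<3$ TeV the total width is about $(22\text{--}24)\,\Gamma_{\gamma\gamma}$. The lifetimes therefore lie between $1.5\times10^3$ s and $10^7$ s, and at least 70\% of the decays are hadronic.

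For $m<1$ GeV, photons and leptons contribute at most $2.75\,\Gamma_{\gamma\gamma}$. Pions contribute $\frac14\beta_\pi^5|A(m^2)|^2\,\Gamma_{\gamma\gamma}$, where $\beta_\pi$ is the pion velocity and $A$ its gravitational form factor. Tensor meson dominance \cite{broniowski} gives $A\simeq(1-m^2/m_{f_2}^2)^{-1}$, so the pion term is at most $1.4\,\Gamma_{\gamma\gamma}$. We need only that all these lifetimes exceed $10^{14}$ s. This would remain true if the hadronic width were five times larger.

\section{Cosmology}

Let the plasma have temperature $T_*$ at a time $t_*$. Let $t_1$ be a later time, with $T_1=1$ MeV, after which the cosmology is standard. Taking $n_B/s=8.7\times10^{-11}$ and 10.75 degrees of freedom, the baryon-to-photon ratio $\eta=n_B/n_\gamma$ and the expansion rate at $t_1$ are
\begin{equation}
\eta_1=1.68\times10^{-9},\qquad H_1=4.46\times10^{-25}\ {\rm GeV}.
\end{equation}
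Between $t_*$ and $t_1$ the universe is flat, with scale factor $a$ and constant $R$ and $M_f$. We make three assumptions about this interval.
\begin{enumerate}
\item[(a)] Baryon number is conserved. We write $\eta_*$ for the value of $\eta$ at $t_*$.
\item[(b)] The plasma is thermal and $aT$ does not decrease. This is true of adiabatic expansion, and remains true if heat is added at any rate.
\item[(c)] The total pressure and density obey $-\rho\le p\le w\rho$ for a constant $w$.
\end{enumerate}
The choice $w=1/3$ allows any sequence of radiation, matter and vacuum domination, with any decays between the components. The choice $w=1$ is the dominant energy condition, and also allows kination. If part of the asymmetry is destroyed after $t_*$, the argument applies to the surviving part, which has a smaller $\eta_*$.

Two points should be checked first. The gravitons must survive until $t_1$. Because $p\ge-\rho$, $H$ does not increase, so
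\begin{equation}
t_1-t_*\le\frac1{H_1}\ln\frac{a_1}{a_*}
=\frac1{H_1}\left[\ln\frac{T_*}{T_1}+\frac13\ln\frac{\eta_*}{\eta_1}\right].
\end{equation}
This is below 28 s for $T_*\le130$ GeV and $\eta_*\le1$. In that time at most 2\% of any mode we use can decay, and reabsorption by the plasma is negligible.

Secondly, (b) neglects cooling by emission into the bulk. The thermal energy per baryon at $t_*$ exceeds $30\,T_*$ for $\eta_*\le1$. If emission removed an appreciable part of it, the observational limits below would be violated by several orders of magnitude. We may therefore ignore it.

Now consider any instant between $t_*$ and $t_1$ at which the temperature is $T$. Assumptions (a) and (b) give
\begin{equation}
n_B=n_{B*}\left(\frac{a_*}{a}\right)^3\le n_{B*}\left(\frac{T}{T_*}\right)^3,
\qquad n_{B*}=\frac{2\zeta(3)}{\pi^2}\eta_*T_*^3 .
\label{nb}
\end{equation}
Energy conservation and (c) give $d\ln\rho/d\ln a\ge-3(1+w)$. Integrating from that instant to $t_1$,
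\begin{equation}
\rho\le\rho_1\left(\frac{a_1}{a}\right)^{3(1+w)}=\rho_1\left(\frac{n_B}{n_{B1}}\right)^{1+w}.
\end{equation}
The Friedmann equation and (\ref{nb}) turn this into a ceiling on the expansion rate,
\begin{equation}
H\le H_*\left(\frac T{T_*}\right)^q,
\label{ceiling}
\end{equation}
where
\begin{equation}
q=\frac32(1+w),\qquad
H_*=H_1\left(\frac{\eta_*}{\eta_1}\right)^{q/3}\left(\frac{T_*}{T_1}\right)^q .
\label{hstar}
\end{equation}
For $w=1/3$ the choice of $T_1$ hardly matters, because $H/n_B^{2/3}$ is nearly constant in the standard radiation era.

There are two other ceilings of the form (\ref{ceiling}). Both have $q=0$ and need no upper bound on the pressure. If the expansion rate at $t_*$ is known, we can take $H_*=H(t_*)$, since $H$ does not increase. Alternatively, a four dimensional description with static extra dimensions requires $H\lesssim1/R$, and we can take $H_*=1/R$.

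Let $r_m$ be the number of gravitons in one mode per baryon. Both comoving numbers are unaffected by entropy production, so $\dot r_m=\gamma_m/n_B$. The temperature need not be monotonic, but it must fall through every value between $T_*$ and $T_1$ at least once. By (b), $|\dot T|\le HT$ while it falls, so crossing an interval $dT$ takes a time of at least $dT/(HT)$. We keep one such crossing of each temperature and discard all other emission. Using (\ref{nb}) and (\ref{ceiling}),
\begin{equation}
r_m\ge\frac1{n_{B*}H_*}\int_{T_1}^{T_*}\frac{dT}{T}\left(\frac{T_*}{T}\right)^{3+q}\gamma_m(T).
\end{equation}
Insert (\ref{rate}) and set $y=m/T$. The upper limit $m/T_1$ may be sent to infinity for all masses that matter, giving
\begin{equation}
r_m\ge\frac{5N_g\Gamma_{\gamma\gamma}}{4\zeta(3)\,\eta_*H_*}\,F_q\!\left(\frac m{T_*}\right),
\qquad F_q(x)=x^{-q}\int_x^\infty y^{q+1}K_1(y)\,dy .
\end{equation}
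Multiplying by $m\,dN$ and using (\ref{conv}), the rest energy $\mathcal E$ of the tower per baryon satisfies
\begin{equation}
\boxed{\;\frac{d\mathcal E}{dm}\ge
\frac{N_gS_n}{32\pi\zeta(3)}\,\frac{m^{n+3}F_q(m/T_*)}{\eta_*H_*M_f^{n+2}}\;}
\label{master}
\end{equation}
for every history obeying our assumptions. By (b), the gravitons are non-relativistic at $t_1$.

Little can be gained by treating the history more carefully. Suppose a hidden fluid with $p=w\rho$ dominates the universe and passes its energy to the plasma just before $t_1$. Then (\ref{nb}) and (\ref{ceiling}) are equalities during the emission, apart from the change in the number of degrees of freedom.

It remains to state the two observational inputs.

Hadronic decays with lifetimes of $10^2$--$10^7$ s overproduce D and $^6$Li \cite{kkm}. For a relic that always decays hadronically, the limit on $Y=n/s$ is fitted in equation (57) of \cite{berger} by
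\begin{equation}
Y\le1.1\times10^{-16}\,(m/{\rm TeV})^{-0.57}.
\end{equation}
For $m\le3$ TeV this implies $mY\le1.8\times10^{-13}$ GeV. The nuclei produced by different modes add, so we apply the limit to the sum over modes. Dividing by the hadronic fraction 0.7 and by $n_B/s$,
\begin{equation}
\int_{0.2\,{\rm TeV}}^{3\,{\rm TeV}}\frac{d\mathcal E}{dm}\,dm\le\mathcal E_{\rm BBN}=3\times10^{-3}\ {\rm GeV}.
\label{bbn}
\end{equation}

Later decays ionise the gas and alter the CMB anisotropies. Consider a fraction $f$ of the dark matter decaying to photons or $e^\pm$ with lifetime $\tau_0=10^{14}$ s. The published limits reach $f\sim10^{-11}$ in the most efficient channel \cite{slatyer,wu}. We adopt the weaker value $f<3\times10^{-10}$ for all channels. This corresponds to the least sensitive entry in Table I of \cite{wu}, an injection rate of $10^{-24}\,{\rm s}^{-1}$, imposed at $z\simeq300$ where the sensitivity peaks and $t\simeq\tau_0$.

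Every mode below 1 GeV lives longer than $\tau_0$, and has width $\frac32\Gamma_{\gamma\gamma}$ into photons and $e^\pm$. The electromagnetic power per baryon is therefore at least $e^{-t/\tau_0}\int\frac32\Gamma_{\gamma\gamma}\,d\mathcal E$ at all times. The single species injects $e^{-t/\tau_0}f\rho_{DM}/(n_B\tau_0)$, with $\rho_{DM}/n_B=5.0$ GeV. The tower must not exceed this, so
\begin{equation}
\int_0^{1\,{\rm GeV}}\left(\frac m{\rm GeV}\right)^3\frac{d\mathcal E}{dm}\,dm\le\mathcal E_{\rm CMB}=1.0\times10^{-8}\ {\rm GeV}.
\label{cmb}
\end{equation}
Neither input comes from a new likelihood analysis. A change by a factor 3 in either would move $M_f$ by 32\% for $n=2$ and 15\% for $n=6$.

\section{Results and Discussion}

Standard model sphalerons freeze out at about 132 GeV \cite{donofrio}, and earlier if the expansion is faster. Assumption (a) therefore holds with $T_*=130$ GeV for ordinary electroweak baryogenesis, for leptogenesis, and for any other mechanism that has finished by then. Combining (\ref{master}) and (\ref{bbn}) with the integrals in the appendix gives
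\begin{equation}
M_f^{n+2}>\frac{0.9\times9\,S_nI_n}{32\pi\zeta(3)\,(n+4-q)}\,
\frac{T_*^{n+4}}{\eta_*H_*\mathcal E_{\rm BBN}},
\label{ew}
\end{equation}
where $I_n=2^{n+4}\,\Gamma(\frac{n+5}2)\,\Gamma(\frac{n+7}2)$.

Table \ref{tew} shows the limits for $\eta_*\le1$. This allows an initial asymmetry almost $10^8$ times the standard one, corresponding to a quark chemical potential of about $T/8$. For $\eta_*=1$, equation (\ref{hstar}) gives $H_*=5.3\times10^{-9}$ GeV for $w=1/3$ and $H_*=0.58$ GeV for $w=1$. In the column marked $HR\le1$ we set $q=0$ and $H_*=(M_f^{n+2}/2\bar M^2)^{1/n}$, and solve for $M_f$. That criterion is only an order-of-magnitude one, but its coefficient enters with a power of at most $1/6$.

\begin{table}[ht]
\centering
\caption{\label{tew}Minimum $M_f$ in TeV if the baryon asymmetry existed at 130 GeV with $\eta_*\le1$, for any later entropy production. The last two columns are existing limits \cite{atlas,raffelt}, converted using $M_f=2^{1/(n+2)}M_D$. For neutron stars we show the strongest values in use; revised ones are lower.}
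\medskip
\begin{tabular}{|c|c|c|c||c|c|}\hline
$n$&$p\le\rho/3$&$HR\le1$&$p\le\rho$&LHC&Neutron stars\\\hline\hline
2&2900&990&31&13&2000\\\hline
3&650&89&16&9.8&87\\\hline
4&230&26&11&8.0&\\\hline
5&110&12&8.2&7.1&\\\hline
6&65&7.8&6.5&6.4&\\\hline
\end{tabular}
\end{table}

The $p\le\rho/3$ column is our main result. It exceeds the existing history-independent limits for every $n$, by a factor of seven or more for $n\ge3$. It scales as $\eta_*^{-5/(3n+6)}$, so smaller initial asymmetries give much stronger limits. As a check, the standard value $\eta_*=1.6\times10^{-8}$ gives $5\times10^9$ GeV for $n=2$. This agrees with the estimate of $10^{10}$ GeV obtained for radiation domination in \cite{benakli}. With no restriction on the stiffness of the equation of state, the $HR\le1$ column is still the strongest history-independent limit for $n\ge4$.

We next start at $T_*=170$ MeV, as in \cite{fairbairn}, and use photon fusion alone. Put $m_0=1$ GeV and $X=m_0/T_*$. Then (\ref{master}), (\ref{cmb}) and the appendix give
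\begin{equation}
M_f^{n+2}>\frac{S_n}{32\pi\zeta(3)}\,\sqrt{\frac{\pi X}2}\,e^{-X}\,
\frac{1+q/X+\sigma_n}{n+7-q}\,
\frac{m_0^{n+4}}{\eta_*H_*\mathcal E_{\rm CMB}},
\label{qcd}
\end{equation}
with $\sigma_n$ defined in (\ref{sigma}). Table \ref{tqcd} shows two cases.

In standard cosmology there are fewer than 35 entropy degrees of freedom at this temperature \cite{borsanyi}. Hence $\eta_*\le5.5\times10^{-9}$, and (\ref{hstar}) with $w=1/3$ gives $H_*=2.83\times10^{-20}$ GeV.

In the second case the universe is radiation dominated at 170 MeV, but its later evolution is arbitrary. We take $\eta_*\le1$ and $q=0$. We allow up to 40 degrees of freedom in the energy density at $t_*$, so that $H_*=2.49\times10^{-20}$ GeV.

\begin{table}[ht]
\centering
\caption{\label{tqcd}Minimum $M_f$ in TeV for $T_*=170$ MeV.}
\medskip
\begin{tabular}{|c|c||c|c|}\hline
&Ref.\ \cite{fairbairn},&This paper,&This paper, any later\\
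$n$&standard history&standard history&history with $\eta_*\le1$\\\hline\hline
2&1000&$9.9\times10^4$&790\\\hline
3&59&2700&58\\\hline
4&9.0&240&9.8\\\hline
5&--&42&2.7\\\hline
6&--&11&1.0\\\hline
\end{tabular}
\end{table}

For the standard history the limits of \cite{fairbairn} rise by factors of about 100, 45 and 27. The gamma-ray method of \cite{hannestad}, carried up to this temperature, may well give a comparable number for $n=2$. The more significant column is the last. It shows that the limits of \cite{fairbairn} are essentially retained whatever happens after the QCD epoch, provided the baryons were already there. Radiation domination at $t_*$ is needed for this. Using (\ref{hstar}) with $w=1/3$ and $\eta_*=1$ instead gives only about 36 TeV for $n=2$.

The limits do not apply if the baryon number is created, or released from a condensate, after $t_*$. We have also not treated degenerate plasmas with $\eta_*\gg1$, a radius that evolves after $t_*$, or gravitons that decay rapidly to other branes. Apart from these possibilities, late entropy production cannot reconcile a fundamental scale of a few TeV with baryogenesis at or above the electroweak scale.

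\section*{Appendix}

Since $(x^qF_q)'=-x^{q+1}K_1(x)$, integration by parts gives, for $k+1>q$,
\begin{equation}
\int_0^Xx^kF_q(x)\,dx=\frac1{k+1-q}\left[X^{k+1}F_q(X)+\int_0^Xy^{k+2}K_1(y)\,dy\right].
\label{parts}
\end{equation}

For the electroweak case $k=n+3$, and the integral over all $x$ equals $I_n/(n+4-q)$, where $I_n=\int_0^\infty y^{n+5}K_1\,dy$. The mass range in (\ref{bbn}) is $1.54<x<23$. There are four small losses.
\begin{itemize}
\item The fraction below $x=1.54$ is at most $c_q\,1.54^{\,n+4-q}/I_n$. Here $c_q=\int_0^\infty y^{q+1}K_1\,dy$ equals $\pi/2$, $3\pi/2$ and 16 for $q=0,2,3$. This fraction is below 2.5\%.
\item By (\ref{parts}), the fraction above $x=23$ is at most $\int_{23}^\infty y^{n+5}K_1\,dy/I_n$, which is below 0.5\% for $n\le6$.
\item We discard emission with $m<3T$, where the gluon thermal mass matters. Its fraction is $\int_0^3y^{n+5}K_1\,dy/I_n$, which is below 2.5\%.
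\item At most 2\% of the gravitons decay before $t_1$.
\end{itemize}
The factor 0.9 in (\ref{ew}) covers all four.

For the QCD case $k=n+6$. We use $K_1(y)\ge K_{1/2}(y)=\sqrt{\pi/2y}\,e^{-y}$. For $y\ge X$ and $q=0$ or $2$ we also have $y^{q+1/2}\ge X^{q+1/2}[1+q(y-X)/X]$. These give
\begin{align}
F_q(X)&\ge\sqrt{\frac{\pi X}2}\,e^{-X}\left(1+\frac qX\right),\\
\int_0^Xy^{n+8}K_1\,dy&\ge\sqrt{\frac{\pi X}2}\,e^{-X}X^{n+7}\sigma_n ,
\end{align}
where the series for the incomplete gamma function supplies
\begin{equation}
\sigma_n=\sum_{j=1}^\infty\ \prod_{i=1}^{j}\frac{X}{n+\frac{15}2+i}.
\label{sigma}
\end{equation}
Substitution in (\ref{parts}) gives (\ref{qcd}). For $X=5.882$ the factor $\sqrt{\pi X/2}\,e^{-X}$ is $8.48\times10^{-3}$. The remaining constants are listed in table \ref{tconst}.

\begin{table}[ht]
\centering
\caption{\label{tconst}Constants in (\ref{ew}) and (\ref{qcd}). In both, $32\pi\zeta(3)=120.8$.}
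\medskip
\begin{tabular}{|c|c|c|c|}\hline
$n$&$S_n$&$I_n$&$\sigma_n$\\\hline
2&6.283&$2.474\times10^3$&1.078\\\hline
3&12.57&$1.843\times10^4$&0.924\\\hline
4&19.74&$1.559\times10^5$&0.807\\\hline
5&26.32&$1.475\times10^6$&0.715\\\hline
6&31.01&$1.543\times10^7$&0.641\\\hline
\end{tabular}
\end{table}

\end{document}
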